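\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ups}{\Upsilon}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\Large\bf Connection formulas for the $\lambda$ generalized Ising $n$ point functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the connection problem, including the constant, for the $\lambda$ generalized Ising scaling functions of any number of points and any positive definite matrix $(\lambda_{jk})$. More generally we solve it for the tau function of the $tt^*$ equations of any rank whose Stokes matrix has positive definite Hermitian part. The constant is a product of Barnes functions over a Gelfand--Tsetlin pattern.
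\end{abstract}

\section{Introduction}

In the scaling limit the $n$ spin correlation of the Ising model has a generalization with one parameter $\lambda_{jk}$ for each pair of spins \cite{smj}. We define it by a Riemann--Hilbert problem of the type introduced in \cite{dub1}. Let
\begin{equation}
U=\diag(u_1,\dots,u_n),\qquad \Re u_1<\dots<\Re u_n .\label{cone}
\end{equation}
Any $n$ distinct points can be rotated and labelled in this way. Let $S$ be an upper triangular matrix with
\begin{equation}
S_{jj}=e^{-i\pi\ell_j},\qquad -\tfrac12<\ell_j<\tfrac12,\qquad \Lambda=\tfrac12(S+S^\dagger)>0,\label{S}
\end{equation}
and put $\ell=\diag(\ell_j)$. We look for matrices $\Psi_\pm(z)$, holomorphic for $\pm\Im z>0$ and continuous up to $\mathbb R\setminus\{0\}$, such that
\begin{equation}
\Psi_+=\Psi_-S\quad(z>0),\qquad \Psi_+=\Psi_-S^\dagger\quad(z<0),\label{jump}
\end{equation}
\begin{equation}
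\Psi_\pm=Y(z)(\mp iz)^{\ell}e^{zU+\bar U/z},\qquad
Y=\begin{cases}I+Y_1/z+O(z^{-2}),&z\to\infty,\\ g+O(z),&z\to0.\end{cases}\label{Y}
\end{equation}
Powers take their principal values. There is a unique solution, and the positive Hermitian matrix $g(u)$ solves the $tt^*$ equations of Cecotti and Vafa. The tau function is defined by
\begin{equation}
d\ln\tau=-2\Re\tr(Y_1\,dU),\qquad \lim_{r\to\infty}\tau(ru)=1 .\label{tau}
\end{equation}

When $\ell=0$ and $S$ is real we have $\Lambda=(\lambda_{jk})$ with $S_{jk}=2\lambda_{jk}$ for $j<k$. The generalized Ising correlation for $T<T_c$ is then \cite{smj,cv2}
\begin{equation}
G_-(u;\Lambda)=\Big[\tau\,\det\tfrac12(I+g)\Big]^{1/2},\label{Gdef}
\end{equation}
which may be taken here as its definition. For $n=2$ it is the scaling limit of the function $(1-t)^{-1/4}C^-(N,t;\lambda)$ studied by McCoy \cite{mccoy}, with $4|u_2-u_1|=N(1-t)$.

These definitions prescribe the behavior at large separations. The connection problem is to find $g(ru)$ and $\tau(ru)$ as $r\to0$. To state the answer we need the following data.

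Since $\Lambda>0$ we can write
\begin{equation}
S=C^\dagger e^{-i\pi\mu}C,\qquad \mu=\diag(\mu_j),\qquad -\tfrac12<\mu_j<\tfrac12 .\label{mu}
\end{equation}
The $e^{2\pi i\mu_j}$ are the eigenvalues of $S^{-1}S^\dagger$. The leading $k\times k$ block of $S$ also satisfies (\ref{S}), and we mark the quantities belonging to it by $(k)$. The exponents $\mu^{(1)},\dots,\mu^{(n)}=\mu$ interlace, so they form a Gelfand--Tsetlin pattern. Put
\begin{equation}
d=\max_{j,k}(\mu_j-\mu_k)<1,\qquad \Delta=\tr(\mu^2-\ell^2),\qquad \Delta_k=\Delta^{(k)}-\Delta^{(k-1)} .
\end{equation}

The massless problem asks for $\Phi_\pm$ which satisfy (\ref{jump}) and
\begin{equation}
\Phi_\pm=\big(I+\Phi_1/z+O(z^{-2})\big)(\mp iz)^\ell e^{zU}\quad(z\to\infty),\qquad
\Phi_\pm=F(z)(\mp iz)^\mu C_\pm ,\label{Phi}
\end{equation}
where $F$ is entire and invertible, $C_+=C$ and $C_-=(C^\dagger)^{-1}$. It too has a unique solution. With $B=F(0)$ we have
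\begin{equation}
z\partial_z\Phi=(zU+V)\Phi,\qquad V=\ell+[\Phi_1,U]=B\mu B^{-1}.\label{V}
\end{equation}
The isomonodromic tau function of this system \cite{jmu,dub2} is given by
\begin{equation}
d\ln\tau_I=-\tr(\Phi_1\,dU)=\sum_{j<k}V_{jk}V_{kj}\,d\ln(u_j-u_k).\label{tauI}
\end{equation}
We normalize it, without reference to the massive problem, by $\tau_I^{(1)}=1$ and
\begin{equation}
|\tau_I^{(k)}(u_1,\dots,u_{k-1},x)|^2\sim x^{\Delta_k}\,|\tau_I^{(k-1)}(u_1,\dots,u_{k-1})|^2\qquad(x\to+\infty).\label{norm}
\end{equation}
Finally let $\Ups(x)=G(1+x)G(1-x)$, where $G$ is the Barnes function.

\medskip\noindent{\bf Theorem.} {\it Let $n\ge2$ and let $S$ satisfy (\ref{S}). The normalization (\ref{norm}) exists, and as $r\to0$
\begin{align}
g(ru)&=r^{-\ell}B(u)\,r^{\mu}\big[I+O(r^{1-d})\big]r^{\mu}B(u)^\dagger r^{-\ell},\label{res1}\\
\tau(ru)&=K\,|\tau_I(u)|^2\,r^{\Delta}\big[1+O(r^{2-2d})\big],\label{res2}
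\end{align}
where $K=K_2K_3\cdots K_n$ with
\begin{equation}
K_k=\frac{\prod_{j=1}^{k}\prod_{i=1}^{k-1}\Ups\big(\mu^{(k)}_j-\mu^{(k-1)}_i\big)}
{\prod_{j<j'}\Ups\big(\mu^{(k)}_j-\mu^{(k)}_{j'}\big)\ \prod_{i<i'}\Ups\big(\mu^{(k-1)}_i-\mu^{(k-1)}_{i'}\big)} .\label{res3}
\end{equation}
At all distances we have the exact formula
\begin{equation}
\tau(u)=K\,|\tau_I(u)|^2\,e^{\sum_j|u_j|^2}\det\big[T(J)T(J^{-1})\big],\label{res4}
\end{equation}
where $T(J)$ is the block Toeplitz operator with symbol $J(z)=[F(z)F(-z)^\dagger]^{-1}$ on $|z|=1$.}

\medskip
The matrix $B$ has a recursive description like (\ref{norm}), with explicit gamma function coefficients. It is given in (\ref{Bn}), (\ref{Bi}) and (\ref{Brec}).

For $\ell=0$, (\ref{res1}) traps $I+g$ between multiples $1\pm O(r^{1-d})$ of $I+Br^{2\mu}B^\dagger$. Hence the generalized Ising correlations obey
\begin{equation}
G_-(ru;\Lambda)^2=2^{-n}K\,|\tau_I(u)|^2\,r^{\Delta}\det\big(I+r^{2\mu}B^\dagger B\big)\big[1+O(r^{1-d})\big].\label{res5}
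\end{equation}
In particular $G_-$ is asymptotic to a multiple of $r^{\sum_j(\sigma_j^2-1)/8}$, where $\sigma_j=1-2|\mu_j|$. We do not treat the boundary $\det\Lambda=0$ in general. It contains the Ising point $\lambda_{jk}=1$, at which logarithms appear.

Section 2 reviews earlier work and section 3 gives special cases. The theorem is proved in sections 4--7.

\section{History}

For $n=2$ and $\ell=0$ the matrix $g$ is a Painlev\'e III function. Its connection formula is due to McCoy, Tracy and Wu \cite{mtw}, and the constant to Tracy \cite{tracy}. The corresponding lattice formulas are those of \cite{mccoy}.

Sato, Miwa and Jimbo \cite{smj} constructed the $n$ point family from the massive Dirac equation with unitary monodromy. Cecotti and Vafa \cite{cv2} showed that its equations govern the vacua of massive $N=2$ theories, and in \cite{cv3} they related the short distance exponents to the eigenvalues of $S^{-1}S^T$. Global existence for positive $\Lambda$ is known \cite{smj,hs}. We include a short proof, a variant of the Dirac equation argument of \cite{smj}, because it also handles the massless problem.

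For $n>2$, explicit results on $\tau$ have concerned special families. Palmer \cite{palmer} found the short distance limit of its logarithmic differential at the Ising point and for abelian monodromy. In the abelian case the constant is governed by the formula of Lukyanov and Zamolodchikov \cite{lz}; see Basor and Tracy \cite{bt} for two points and Bauerschmidt, Mason and Webb \cite{bmw} for a recent rigorous treatment. When the $u_j$ form a regular polygon and $S$ has cyclic symmetry the equations reduce to the Toda equations, whose connection problem was solved by Tracy and Widom \cite{tw} and by Guest, Its and Lin \cite{gil}.

For systems of general rank, the idea of sending the points to infinity one at a time to obtain gamma function formulas is due to Xu \cite{xu}. Wang and Xu \cite{wx} extended it to two irregular singularities and applied it to the $tt^*$ equations. Our formulas for $g$ and $B$ are of that kind. The new results are those for the tau function, (\ref{res2})--(\ref{res5}). To our knowledge the constant was not known for general $S$ for any $n\ge3$.

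We use two further ideas from the literature. The first is to differentiate a tau function with respect to monodromy data by viewing it as a classical action \cite{ilp,bw}. The second is to represent it as a Widom determinant \cite{widom,cgl}. Barnes products like (\ref{res3}) occur as structure constants in \cite{gav}, and squared moduli of tau functions occur as conformal correlations in \cite{gs}.

\section{Special Cases}

Nothing in this section is used in the proof. Here and below $\gamma(x)=\Gamma(1+x)/\Gamma(1-x)$.

\subsection{Two points}

Let $\ell=0$, $u=(0,x)$ and $\lambda_{12}=\sin\pi m$ with $0<m<\frac12$. Then $\mu^{(1)}=0$ and $\mu=\diag(m,-m)$, so that
\[
|\tau_I|^2=x^{2m^2},\qquad K=\Ups(m)^2/\Ups(2m).
\]
By Lemma \ref{hyp} below, the larger eigenvalue of $g$ behaves as $x^{-2m}\gamma(2m)/\gamma(m)$. This is the formula of \cite{mtw}. Put $\sigma=1-2m=(2/\pi)\arccos\lambda_{12}$. The duplication formulas for $\Gamma$ and $G$ turn (\ref{res5}) into
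\begin{equation}
G_-\sim 2^{-\sigma^2}\,\frac{\Ups(1/2)}{\Ups(\sigma/2)}\,(4x)^{(\sigma^2-1)/4}.
\end{equation}
This is Tracy's result, and it agrees with the large $N$ limit of the product $K(N;\sigma)$ of \cite{mccoy}.

\subsection{Three points}

For $n=3$, $\ell=0$ and real $S$, $\tau_I$ is a Painlev\'e VI tau function of the shape of the triangle $u_1u_2u_3$. The exponents are $(\nu,-\nu)$ and $(m,0,-m)$, where $\sin\pi\nu=\lambda_{12}$ and $\cos^2\pi m=\det\Lambda$. Thus $\Delta=2m^2$ and
\begin{equation}
K=\frac{\Ups(\nu)^4\,\Ups(m-\nu)^2\,\Ups(m+\nu)^2}{\Ups(2\nu)^2\,\Ups(m)^2\,\Ups(2m)} .
\end{equation}
This reduces to the two point constant when $\lambda_{13}=\lambda_{23}=0$, and also when $\lambda_{12}=\lambda_{13}=0$.

\subsection{The ADE cases}

For the $N=2$ minimal models $2\Lambda$ is the Gram matrix of a basis of roots of type A, D or E \cite{cv3}. The theorem therefore applies at every $u$. The $A_n$ case is $\lambda_{jk}=\cos(\pi/3)$ for all $j\ne k$, and then
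\[
\mu^{(k)}_j=\frac{j}{k+1}-\frac12,\qquad \Delta=\frac{n(n-1)}{12(n+1)} .
\]

\subsection{Abelian monodromy}

Multiplying $\Psi_\pm$ by $(\mp iz)^c$ multiplies $S$ by $e^{-i\pi c}$, shifts all exponents by $c$ and leaves $Y$ unchanged. The theorem therefore holds whenever some $e^{-i\pi c}S$ satisfies (\ref{S}).

Take small $\alpha_j>0$, $\ell_j=\frac12-\alpha_j$ and $S_{jk}=2(\sin\pi\alpha_j\sin\pi\alpha_k)^{1/2}$ for $j<k$. Then $iS$ is close to $I$ and $\Lambda$ has rank one. With $A_k=\alpha_1+\dots+\alpha_k$ we find $\mu^{(k)}=(\frac12,\dots,\frac12,\frac12-A_k)$. Hence $K_k=\Ups(A_{k-1})\Ups(\alpha_k)/\Ups(A_k)$ and
\begin{equation}
K=\frac{\Ups(\alpha_1)\cdots\Ups(\alpha_n)}{\Ups(\alpha_1+\dots+\alpha_n)} .
\end{equation}
This is the ratio of expectation values predicted in \cite{lz}.

\section{The Riemann--Hilbert problems}

In this section we allow, besides (\ref{cone}), the degenerate case $u=(0,\dots,0,1)$ with $S_{jk}=0$ for $j<k<n$. We write $X^{-\dagger}=(X^\dagger)^{-1}$, and $E_k$ for the projection on the $k$th coordinate.

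\subsection{Preliminaries}

Write $\Lambda^{-1/2}S\Lambda^{-1/2}=I-iW^\dagger\tan(\pi\mu)W$ with $W$ unitary. Then $C=(\cos\pi\mu)^{-1/2}W\Lambda^{1/2}$ satisfies (\ref{mu}). Any other choice of $C$ differs by a unitary left factor which commutes with $\mu$.

The path
\begin{equation}
S(\theta)=(1-\theta)e^{-i\pi\ell}+\theta S,\qquad 0\le\theta\le1,\label{path}
\end{equation}
stays in the set (\ref{S}). By Rellich's theorem on analytic Hermitian families \cite{kato}, we may take all $\mu^{(k)}$ and $C^{(k)}$ analytic in $\theta$. A dot will denote $\partial_\theta$. Taking determinants in (\ref{mu}) and using continuity from $\theta=0$ gives
\begin{equation}
|\det C|=1,\qquad \tr\mu=\tr\ell .\label{trace}
\end{equation}

We use two standard facts \cite{fikn,cg}.

{\it Birkhoff factorization.} An invertible holomorphic matrix $X$ on $\mathbb C\setminus\{0\}$ can be written $X=X_\infty^{-1}z^{\kappa}X_0$. Here $X_0$ is invertible and holomorphic for $z\ne\infty$, $X_\infty$ is so for $z\neq0$, and $\kappa$ is a diagonal integer matrix whose trace is the winding number of $\det X$. If $\kappa=0$ we can take $X_\infty(\infty)=I$, and the factors then depend smoothly on parameters.

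{\it Small norm estimate.} Let the contour be $\mathbb R$, or the unit circle with or without the rays $\pm[1,\infty)$. Let the jump matrix be $I+\epsilon$, with $\epsilon$ small in $L^1\cap L^\infty$. The solution equal to $I$ at infinity is then given by a Neumann series. Its $1/z$ coefficient, and its difference from $I$ at a fixed point off the contour, are $O(\|\epsilon\|)$. The series may be differentiated with respect to parameters.

\subsection{A vanishing lemma}

\begin{lemma}\label{van}
Let $m=0$ or $1$. Let $\psi_\pm$ be row vectors, holomorphic in the half planes and continuous up to $\mathbb R\setminus\{0\}$, which satisfy (\ref{jump}). Suppose that for some $\eta>0$ each $\psi_{\pm,j}(z)e^{-zu_j-m\bar u_j/z}$ is $O(|z|^{-1/2-\eta})$ at $\infty$ and $O(|z|^{-1/2+\eta})$ at $0$. Then $\psi_\pm=0$.
\end{lemma}

\noindent{\it Proof.} Define
\[
w^\pm_j(x)=\int\psi_{\pm,j}(z)\,(\mp iz)^{-1/2}e^{-zx-m\bar x/z}\,dz
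\]
along any ray from $0$ in the closed half plane $\pm\Im z\ge0$ on which $\Re\,z(x-u_j)>0$. By Cauchy's theorem the choice of ray does not matter. The function $w_j^\pm$ is defined off the cut $u_j\pm i[0,\infty)$. It is bounded and satisfies $\partial_x\partial_{\bar x}w=mw$. By dominated convergence it tends to $0$ as $x\to\infty$ with $\mp\Im x\ge0$.

Suppose $\Re u_j<\Re x$ for $j\le k$ and $\Re u_j>\Re x$ for $j>k$. Let $S_1$ and $S_2$ be the diagonal blocks of $S$ of sizes $k$ and $n-k$. Use the positive axis for $j\le k$ and the negative axis for $j>k$. Since $S$ is triangular, (\ref{jump}) gives
\[
w^+=w^-L,\qquad L=i\diag(S_1,-S_2^\dagger).
\]
Block multiplication shows that $L(S^{-1}+S^{-\dagger})L^\dagger=S+S^\dagger$. Therefore, in every such vertical strip,
\[
N(x)=w^-(S+S^\dagger)(w^-)^\dagger=w^+(S^{-1}+S^{-\dagger})(w^+)^\dagger .
\]
On the vertical line through $u_j$ the first expression is smooth above $u_j$ and the second is smooth below $u_j$. Both Hermitian forms are positive. Thus $N\ge0$ is bounded and subharmonic on the plane minus the points $u_j$, and tends to $0$ at infinity. It follows that $N=0$ and $w^-=0$.

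For fixed large $\Re x$, the function $w_j^-$ of $\Im x$ is a Fourier transform in the variable $z-m/z$, which is monotonic for $z>0$. So $\psi_-$ vanishes on the positive axis, and hence $\psi_\pm=0$. \hfill$\Box$

\subsection{Existence}

Uniqueness in both problems, and $\det Y=1$, follow from Liouville's theorem. Equation (\ref{V}) and the other linear equations below follow in the same way, since the jumps are constant.

{\it Large distances.} At the point $ru$ the jump of $Y$ is triangular and unipotent. Its nonzero off diagonal entries are bounded by a power of $|z|$ times $e^{-cr(|z|+1/|z|)}$, also in small sectors about the real axis. For large $r$ the solution therefore exists. It has differentiable asymptotic series at $0$ and $\infty$, and
\begin{equation}
g(ru)-I,\quad Y_1(ru),\quad \dot g(ru),\quad \dot Y_1(ru)=O(e^{-cr}).\label{large}
\end{equation}

{\it The massless problem.} Fix a large $r$ and put $\Psi^0(z)=r^\ell\Psi(z/r;ru)$. It has the jumps (\ref{jump}) and the form (\ref{Phi}) at infinity. By (\ref{mu}), $(\mp iz)^\mu C_\pm$ also has these jumps. So
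\[
X=\Psi^0_\pm C_\pm^{-1}(\mp iz)^{-\mu}
\]
is holomorphic and invertible on $\mathbb C\setminus\{0\}$. By (\ref{trace}) its determinant has winding number zero. Factorization gives
\[
z^{-\kappa}X_\infty\Psi^0_\pm=X_0\,(\mp iz)^\mu C_\pm .
\]
If some $\kappa_i\geq1$, the $i$th row contradicts Lemma \ref{van} with $m=0$. Since $\tr\kappa=0$ we conclude that $\kappa=0$. Then $\Phi=X_\infty\Psi^0$ solves (\ref{Phi}). Liouville's theorem gives
\begin{equation}
\partial_{\bar u_k}F=0,\qquad \partial_{u_k}F=\big(zE_k+[\Phi_1,E_k]\big)F,\label{dF}
\end{equation}
and uniqueness gives
\begin{equation}
F(z;ru)=r^{-\ell}F(rz;u)\,r^{\mu}.\label{scale}
\end{equation}
The form (\ref{tauI}) is closed \cite{jmu}, and by (\ref{V}) $\tau_I$ is homogeneous of degree $\Delta/2$.

{\it All distances.} For a matrix function $X$ put $X^*(z)=X(-1/\bar z)^{-\dagger}$. This operation preserves (\ref{jump}), fixes $(\mp iz)^\mu C_\pm$, and sends $e^{zU}$ to $e^{\bar U/z}$. Thus
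\[
\Phi^*=F^*(\mp iz)^\mu C_\pm,\qquad \Phi^*=(I+O(z))(\mp iz)^\ell e^{\bar U/z}\quad(z\to0).
\]
Factor $F(F^*)^{-1}=R_\infty^{-1}z^\kappa R_0$. Then $\tr\kappa=0$ and $z^{-\kappa}R_\infty\Phi=R_0\Phi^*$, so Lemma \ref{van} with $m=1$ gives $\kappa=0$. The solution of (\ref{jump}), (\ref{Y}) is therefore
\begin{equation}
\Psi=R_\infty\Phi=R_0\Phi^*,\qquad g=R_0(0),\qquad R_\infty=I+\frac{Y_1+\bar U-\Phi_1}{z}+\cdots .\label{glue}
\end{equation}
By uniqueness $\Psi=g^\dagger\Psi^*$, whence $g=g^\dagger$. Since $\det g=1$ and $g(ru)\to I$ as $r\to\infty$, $g$ is positive.

\section{The Widom determinant}

From now on $u$ satisfies (\ref{cone}). The symbol in (\ref{res4}) is
\[
J=F^*F^{-1},\qquad J^{-1}=R_\infty^{-1}R_0 .
\]
Let $\Pi$ be the projection on nonnegative Fourier modes, so that $T(J)=\Pi J\Pi$. The two factorizations show that $T(J)$ and $T(J^{-1})$ are invertible. The determinant
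\begin{equation}
\mathcal W=\det\big[T(J)T(J^{-1})\big]=\det\big[I-\Pi J(I-\Pi)J^{-1}\Pi\big]\label{W}
\end{equation}
is therefore nonzero. It is real because $J(-z)^\dagger=J(z)$ on the unit circle. It is unchanged when $J$ is multiplied on either side by a constant invertible matrix.

By (\ref{dF}) we have $\partial_{u_k}J=-JM$ with $M=zE_k+[\Phi_1,E_k]$. Since $T(JM)=T(J)T(M)$,
\[
\partial_{u_k}\ln\mathcal W=\tr\big[\Pi M(I-\Pi)J^{-1}\Pi\;T(J^{-1})^{-1}\big].
\]
The operator $\Pi M(I-\Pi)$ maps a function to the constant vector obtained by applying $E_k$ to its $1/z$ coefficient. The trace may thus be computed on constant vectors $v$. For these $T(J^{-1})^{-1}v=R_0^{-1}v$ and $J^{-1}R_0^{-1}v=R_\infty^{-1}v$. From (\ref{glue}) we get
\[
\partial_{u_k}\ln\mathcal W=-(Y_1)_{kk}+(\Phi_1)_{kk}-\bar u_k .
\]
This shows that the form in (\ref{tau}) is closed, and (\ref{large}) then shows that $\tau$ is well defined. It also shows that
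\begin{equation}
A(u)=\tau(u)\,e^{-\sum_j|u_j|^2}/\mathcal W(u)\label{A}
\end{equation}
is a constant multiple of $|\tau_I(u)|^2$. In particular $A(ru)=r^\Delta A(u)$.

Now let $r\to0$. Put $b=B(ru)=r^{-\ell}B(u)r^\mu$. By (\ref{scale}),
\begin{equation}
\hat F(z)=b^{-1}F(z;ru)=r^{-\mu}B(u)^{-1}F(rz;u)\,r^\mu=I+O(r^{1-d})\label{Fhat}
\end{equation}
uniformly for bounded $z$. At the point $ru$, (\ref{glue}) reads
\[
b^{-1}R_\infty b=(b^{-1}R_0b^{-\dagger})\,\hat F^*\hat F^{-1}.
\]
This is a small norm problem on the unit circle, and it gives
\begin{equation}
\mathcal E=b^{-1}g(ru)\,b^{-\dagger}=I+O(r^{1-d}),\label{E}
\end{equation}
which is (\ref{res1}).

In (\ref{W}) we may replace $J$ by $\hat F^*\hat F^{-1}$. The two Hankel operators then have Hilbert--Schmidt norm $O(r^{1-d})$, so
\begin{equation}
\mathcal W(ru)=1+O(r^{2-2d}).\label{Wsmall}
\end{equation}
Thus (\ref{res2}) and (\ref{res4}) hold with $A$ in place of $K|\tau_I|^2$. It remains to prove that
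\begin{equation}
A^{(n)}(u_1,\dots,u_{n-1},x)\sim K_n\,x^{\Delta_n}A^{(n-1)}(u_1,\dots,u_{n-1})\qquad(x\to+\infty).\label{goal}
\end{equation}
Indeed $A^{(1)}=1$, so (\ref{goal}) for every $n$ says that $A/K$ is the function $|\tau_I|^2$ with the normalization (\ref{norm}).

\section{The variational equation}

Let $S$ move along the path (\ref{path}). From here on $d$ denotes a fixed number in $(0,1)$ which bounds all differences of the exponents $\mu^{(k)}_j$ and $\ell_j$ along the path. The estimates of section 5 are then uniform in $\theta$. They survive application of $\partial_\theta$ or $r\partial_r$ at the cost of a factor $\ln r$, because this is true of (\ref{Fhat}). The same remark applies to the small norm estimates below.

\begin{lemma}\label{var}
We have $A=1$ at $\theta=0$, and
\begin{equation}
\partial_\theta\ln A=2\Re\tr(\mu B^{-1}\dot B)+\dot\Delta .\label{dA}
\end{equation}
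\end{lemma}

\noindent{\it Proof.} At $\theta=0$ we have $Y=I$, $\tau=1$ and $\Delta=0$, so $A=1$ by (\ref{A}) and (\ref{Wsmall}).

Fix $u$ and put $s=r^2$ and $\Psi_s(z)=r^\ell\Psi(z/r;ru)$. Then
\[
\Psi_s=\begin{cases}(I+y/z+\cdots)(\mp iz)^\ell e^{zU+s\bar U/z},&z\to\infty,\\
(h+O(z))(\mp iz/s)^\ell e^{s\bar U/z},&z\to0,\end{cases}
\]
where $y=r\,r^{\ell}Y_1(ru)r^{-\ell}$ and $h=r^\ell g(ru)r^\ell$. With $Q=\ell+[y,U]$ and $P=h\bar Uh^{-1}$, Liouville's theorem gives
\[
\partial_z\Psi_s=\Big(U+\frac Qz-\frac{sP}{z^2}\Big)\Psi_s,\qquad \partial_s\Psi_s=\frac Pz\,\Psi_s .
\]
Apply $z\partial_z+s\partial_s$ at $z=0$, and impose compatibility of the two equations. This yields
\begin{equation}
Q=s\,h_sh^{-1},\qquad Q_s=[P,U],\qquad sP_s=[Q,P].\label{ode}
\end{equation}
Next take the $z^{-2}$ term of the $z$ equation at infinity, multiply by $U$ and take the trace. We find
\[
H:=-\tr(Uy)=\tfrac12\tr(Q^2-\ell^2)-s\Omega,\qquad \Omega=\tr(UP-U\bar U).
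\]
Since $h$ is positive, $H$ is real, and so (\ref{tau}) gives $s\partial_s\ln\tau(ru)=H$. From (\ref{ode}) we get $H_s=-\Omega$.

Let $\xi=\dot hh^{-1}$. Then $\dot P=[\xi,P]$ and $s\xi_s=\dot Q+[Q,\xi]$. Hence
\[
s\partial_s\tr(Q\xi)=s\dot\Omega+\tr(Q\dot Q)=\dot H-2s\partial_s\dot H .
\]
Integrating from $s=\infty$, where everything vanishes by (\ref{large}), we obtain
\begin{equation}
\partial_\theta\ln\tau(ru)=\tr(Q\,\dot hh^{-1})+2\dot H .\label{action}
\end{equation}

To let $r\to0$ we need the limit of $y$. By (\ref{glue}), $\Psi_s=\mathcal R(z)\Phi(z;u)$ with $\mathcal R(z)=r^\ell R_\infty(z/r)r^{-\ell}$. On $|z|=1$, $\mathcal R$ equals an invertible function holomorphic in the disc times
\[
F(z;u)\,r^\mu\hat F^*(z/r)\,r^{-\mu}F(z;u)^{-1}.
\]
By (\ref{Fhat}), $\hat F^*(z/r)=r^\mu(I+O(r^2))r^{-\mu}$ there, so this jump is $I+O(r^{2-2d})$. The small norm estimate gives $y=\Phi_1(u)+O(r^{2-2d})$. Consequently $Q\to V$ and $2\dot H\to\dot\Delta$.

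By (\ref{E}), $h=BkB^\dagger$ with $B=B(u)$ and $k=r^\mu\mathcal E r^\mu$. Using $h^{-1}Qh=Q^\dagger$ we find
\[
\tr(Q\dot hh^{-1})=2\Re\tr(Q\dot BB^{-1})+\tr(s\,k_sk^{-1}\dot kk^{-1}).
\]
The first term tends to $2\Re\tr(\mu B^{-1}\dot B)$. In the second term
\[
r^{-\mu}sk_sk^{-1}r^\mu=\mu+O(r^{1-d}\ln r),\qquad r^{-\mu}\dot kk^{-1}r^\mu=2\dot\mu\ln r+O(r^{1-d}\ln r),
\]
so it equals $\dot\Delta\ln r+o(1)$. On the other hand, by (\ref{A}) and (\ref{Wsmall}) the left side of (\ref{action}) is $\partial_\theta\ln A(u)+\dot\Delta\ln r+o(1)$. This proves (\ref{dA}). \hfill$\Box$

\section{The recursion in $n$}

Primes will denote the quantities for the first $n-1$ points, and $\nu=\mu^{(n-1)}$. The indices $i,l$ run from $1$ to $n-1$, and $j,k$ from $1$ to $n$. Put $Z_\pm=\diag(C'_\pm,1)$ and
\[
\tilde S=Z_-SZ_+^{-1}=\begin{pmatrix}e^{-i\pi\nu}&c\\0&e^{-i\pi\ell_n}\end{pmatrix},\qquad
\tilde\ell=\diag(\nu,\ell_n),\qquad \tilde C=CZ_+^{-1}.
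\]
Then $\tilde S$ satisfies (\ref{S}) with $\tilde\ell$ in place of $\ell$, and $\tilde S=\tilde C^\dagger e^{-i\pi\mu}\tilde C$. Tildes will refer to the massless problem for $\tilde S$ at $u=(0,\dots,0,1)$, which was solved in section 4. By (\ref{V}),
\[
\tilde V=\tilde B\mu\tilde B^{-1}=\begin{pmatrix}\nu&a\\ *&\ell_n\end{pmatrix}
\]
for some column $a$.

\subsection{The hypergeometric problem}

\begin{lemma}\label{hyp}
With $v=\tilde C^{-1}$ we have
\begin{align}
\tilde B_{nj}&=e^{i\pi(\mu_j-\ell_n)/2}\,v_{nj}\,\frac{\prod_l\Gamma(1+\mu_j-\nu_l)}{\prod_k\Gamma(1+\mu_j-\mu_k)},\label{Bn}\\
\tilde B_{ij}&=e^{i\pi(\nu_i-\mu_j)/2}\,v_{ij}\,
\frac{\prod_{k\ne j}\Gamma(1+\nu_i-\mu_k)\prod_{l\ne i}\Gamma(1+\mu_j-\nu_l)}{\prod_k\Gamma(1+\mu_j-\mu_k)\prod_l\Gamma(1+\nu_i-\nu_l)} .\label{Bi}
\end{align}
Moreover $\tilde B=\diag(p_1,\dots,p_{n-1},1)\,\mathcal O\,\diag(q_1,\dots,q_n)$, where $\mathcal O$ is unitary and $p_i,q_j>0$ are given by
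\begin{equation}
p_i^2=\frac{\prod_k\gamma(\nu_i-\mu_k)}{\prod_l\gamma(\nu_i-\nu_l)},\qquad
q_j^2=\frac{\prod_l\gamma(\mu_j-\nu_l)}{\prod_k\gamma(\mu_j-\mu_k)} .\label{pq}
\end{equation}
\end{lemma}

\noindent{\it Proof.} First suppose that the $\nu_i$ are distinct and that no $c_i$ vanishes. Consider
\[
\mathcal L(x)=\frac{e^{i\pi x}\tilde S-e^{-i\pi x}\tilde S^\dagger}{2i}=\tilde C^\dagger\sin\pi(x-\mu)\,\tilde C .
\]
We compute $1/(\mathcal L^{-1})_{nn}$ as a Schur complement, by Cramer's rule, and from the last expression:
\[
\sin\pi(x-\ell_n)-\sum_i\frac{|c_i|^2}{4\sin\pi(x-\nu_i)}
=\frac{\prod_k\sin\pi(x-\mu_k)}{\prod_l\sin\pi(x-\nu_l)}
=\Big[\sum_j\frac{|v_{nj}|^2}{\sin\pi(x-\mu_j)}\Big]^{-1}.
\]
The left side has a pole at each $\nu_i$, so $\mu_j\ne\nu_i$. Any null vector of $\mathcal L(\mu_j)$ is then determined by its last entry, so the $\mu_j$ are distinct. The $j$th column of $v$ is such a null vector. This and the residues of the last identity give
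\begin{gather}
v_{ij}=\frac{ie^{i\pi\mu_j}c_i\,v_{nj}}{2\sin\pi(\mu_j-\nu_i)},\label{vij}\\
|c_i|^2=-4\,\frac{\prod_k\sin\pi(\nu_i-\mu_k)}{\prod_{l\ne i}\sin\pi(\nu_i-\nu_l)},\qquad
|v_{nj}|^2=\frac{\prod_l\sin\pi(\mu_j-\nu_l)}{\prod_{k\ne j}\sin\pi(\mu_j-\mu_k)} .\label{trig}
\end{gather}

The $j$th column of $\tilde\Phi_+v$ has the form $(-iz)^{\mu_j}\sum_{m\ge0}f_mz^m$, where $f_0$ is the $j$th column of $\tilde B$. By (\ref{V}), $(\mu_j+m-\tilde V)f_m=E_nf_{m-1}$, with $f_{-1}=0$. Hence
\[
f_{m,n}=\frac{\prod_l(\mu_j+m-\nu_l)}{\prod_k(\mu_j+m-\mu_k)}\,f_{m-1,n}\quad(m\ge1),\qquad
f_{m,i}=\frac{a_i\,f_{m,n}}{\mu_j+m-\nu_i}\quad(m\ge0).
\]
So the last entry of the column is $\tilde B_{nj}(-iz)^{\mu_j}\,{}_{n-1}F_{n-1}(\alpha;\beta;z)$, with upper parameters $\alpha_l=1+\mu_j-\nu_l$ and lower parameters $\beta_k=1+\mu_j-\mu_k$, $k\ne j$. The $i$th entry is the same expression with $\tilde B_{ij}$ in place of $\tilde B_{nj}$ and with $\alpha_i$ lowered by $1$.

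We now use the standard asymptotics \cite[\S16.11]{dlmf}
\[
{}_{n-1}F_{n-1}(\alpha;\beta;z)\sim\frac{\prod_k\Gamma(\beta_k)}{\prod_l\Gamma(\alpha_l)}\times
\begin{cases}z^{\sum\alpha_l-\sum\beta_k}\,e^z,&z\to+\infty,\\[3pt]
\dfrac{\Gamma(\alpha_i)\prod_{l\ne i}\Gamma(\alpha_l-\alpha_i)}{\prod_k\Gamma(\beta_k-\alpha_i)}\,|z|^{-\alpha_i},&z\to-\infty,\end{cases}
\]
where in the second line $\alpha_i$ is the strictly smallest upper parameter. The lowered parameter is the smallest, since $|\nu_i-\nu_l|<1$. By (\ref{Phi}), the last entry of the column is asymptotic to $v_{nj}(-iz)^{\ell_n}e^z$ as $z\to+\infty$, and the $i$th entry to $v_{ij}(-iz)^{\nu_i}$ as $z\to-\infty$. Comparison gives (\ref{Bn}) and (\ref{Bi}).

From $\tilde B_{ij}=a_i\tilde B_{nj}/(\mu_j-\nu_i)$ and (\ref{vij}) we obtain
\[
|a_i|=\frac{|c_i|}{2\pi}\,\frac{\prod_k\Gamma(1+\nu_i-\mu_k)}{\prod_l\Gamma(1+\nu_i-\nu_l)} .
\]
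Now insert (\ref{trig}) and use $\Gamma(1+x)^2\sin\pi x=\pi x\gamma(x)$. In terms of the rational function $\chi(x)=\prod_k(x-\mu_k)/\prod_l(x-\nu_l)$ the result is
\[
|a_i|^2=p_i^2\rho_i,\qquad |\tilde B_{nj}|^2=\frac{q_j^2}{\chi_x(\mu_j)},\qquad
\text{where}\quad\chi(x)=x-\ell_n-\sum_i\frac{\rho_i}{x-\nu_i} .
\]
Taking difference quotients of $\chi$ at its zeros, we have
\[
1+\sum_i\frac{\rho_i}{(\mu_j-\nu_i)(\mu_k-\nu_i)}=\delta_{jk}\,\chi_x(\mu_j).
\]
This says that the columns of $\mathcal O$ are orthonormal.

A general $\tilde S$ is a limit of those just treated. Along a subsequence the matrices $\tilde C$ converge, and then $\tilde B$ converges by the continuous dependence obtained in section 4. The lemma thus holds for one choice of $\tilde C$. Any other choice multiplies $v$ and $\tilde B$ on the right by the same unitary matrix commuting with $\mu$, and this preserves all the assertions. \hfill$\Box$

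\medskip
Since $\mathcal O$ is unitary, $\Re\tr(\mu\,\mathcal O^{-1}\dot{\mathcal O})=0$. The diagonal of $\tilde V$ is $\tilde\ell$, and $\gamma(-x)=1/\gamma(x)$. Therefore
\begin{align*}
2\Re\tr(\mu\tilde B^{-1}\dot{\tilde B})&=\sum_j\mu_j\,\partial_\theta\ln q_j^2+\sum_i\nu_i\,\partial_\theta\ln p_i^2\\
&=\sum_{i,j}\omega(\mu_j-\nu_i)-\sum_{j<k}\omega(\mu_j-\mu_k)-\sum_{i<l}\omega(\nu_i-\nu_l),
\end{align*}
where $\omega(x)=x\,\partial_\theta\ln\gamma(x)$. The formula \cite[(5.17.4)]{dlmf} for $\ln G$ gives $\omega(x)=\partial_\theta(\ln\Ups(x)+x^2)$. Also $\tr\mu-\tr\nu=\ell_n$, so
\[
\sum_{i,j}(\mu_j-\nu_i)^2-\sum_{j<k}(\mu_j-\mu_k)^2-\sum_{i<l}(\nu_i-\nu_l)^2=\ell_n^2+\tr\nu^2-\tr\mu^2=-\Delta_n .
\]
We conclude that
\begin{equation}
2\Re\tr(\mu\tilde B^{-1}\dot{\tilde B})+\dot\Delta_n=\partial_\theta\ln K_n .\label{dK}
\end{equation}

\subsection{Sending one point to infinity}

Let $u=(u',x)$ with $x\to+\infty$. Put $D(z)=\diag(F'(z),1)$ and $D_0=D(0)$. For a radius $\varrho$ to be chosen, define $R=\Phi\,\Xi^{-1}$, where
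\[
\Xi_\pm=\begin{cases}D(z)\,x^{-\tilde\ell}\,\tilde\Phi_\pm(xz)\,Z_\pm,&|z|<\varrho,\\[2pt]
D(z)\,(\mp iz)^{\tilde\ell}e^{xzE_n}Z_\pm=\diag\big(\Phi'_\pm,\,(\mp iz)^{\ell_n}e^{xz}\big),&|z|>\varrho.\end{cases}
\]
Inside the circle
\[
R=F(z)\,x^{-\mu}\tilde F(xz)^{-1}x^{\tilde\ell}D(z)^{-1}
\]
is holomorphic. At infinity $R=I+(\Phi_1-\diag(\Phi_1',0))/z+\cdots$. Neither expression depends on $\varrho$.

On the real rays $|z|>\varrho$ the jump of $R$ comes only from the entries $S_{in}$. It differs from $I$ by $O\big((1+|z|^{-1})e^{-(x-x_0)|z|}\big)$ for a constant $x_0$. On the circle the jump is
\[
D(z)\,x^{-\tilde\ell}\,\big[I+O(1/xz)\big]\,x^{\tilde\ell}D(z)^{-1},
\]
where the bracket is the first factor in the expansion (\ref{Phi}) of $\tilde\Phi(xz)$. We apply the small norm estimate twice.

First take $\varrho=1$. All jumps are $I+O(x^{d-1})$, and so $\Phi_1\to\diag(\Phi'_1,0)$. By (\ref{V}) the leading $(n-1)\times(n-1)$ block of $V$ tends to $V'$.

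Next take $\varrho=x^{-d}$, rescale $z$ by $\varrho$, and consider $x^{\tilde\ell}D_0^{-1}R\,D_0x^{-\tilde\ell}$. On the circle $x^{\tilde\ell}D_0^{-1}D(z)x^{-\tilde\ell}$ and its inverse are bounded, so the jump there is again $I+O(x^{d-1})$. The jumps on the rays differ from $I$ by less than any power of $1/x$. Evaluating at $z=0$ we find
\begin{equation}
B(u',x)=\diag\big(B'(u'),1\big)\,x^{-\tilde\ell}\,\mathcal M\,x^{\mu},\qquad \mathcal M=\tilde B+O(x^{d-1}).\label{Brec}
\end{equation}
As before, $\dot{\mathcal M}=\dot{\tilde B}+O(x^{d-1}\ln x)$, and the estimates are uniform in $\theta$.

Differentiating (\ref{Brec}) gives
\[
\tr(\mu B^{-1}\dot B)=\tr(V\dot D_0D_0^{-1})+\tr(\mu\,\mathcal M^{-1}\dot{\mathcal M})
+\ln x\;\tr\big(\mu\dot\mu-\mathcal M\mu\mathcal M^{-1}\dot{\tilde\ell}\,\big).
\]
The first term involves only the leading block of $V$, and so tends to $\tr(\nu B'^{-1}\dot B')$. The second tends to $\tr(\mu\tilde B^{-1}\dot{\tilde B})$. The third is $\frac12\dot\Delta_n\ln x+o(1)$, because $\mathcal M\mu\mathcal M^{-1}=\tilde V+O(x^{d-1})$ and the diagonal of $\tilde V$ is $\tilde\ell$.

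Now apply Lemma \ref{var} to $A$ and to $A'$, and use $\Delta=\Delta'+\Delta_n$ and (\ref{dK}). We obtain
\[
\partial_\theta\ln\frac{A(u',x)}{K_n\,x^{\Delta_n}A'(u')}\longrightarrow0
\]
uniformly for $0\le\theta\le1$.

At $\theta=0$ we have $A=A'=1$. There $\mu$ is a permutation of $(\nu,\ell_n)$, so $\Delta_n=0$. Since $\Ups$ is even and $\Ups(0)=1$, also $K_n=1$. Integration over $\theta$ gives (\ref{goal}), and the theorem is proved.

\end{document}
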